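\documentclass[pre,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Universal antipersistence and the $\sigma=1/2$ threshold of heat transport in strong long-ranged Fermi-Pasta-Ulam-Tsingou type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat analytically the Fermi-Pasta-Ulam-Tsingou ring of $N$ particles whose quartic couplings decay as $r^{-\sigma}$, with $0\le\sigma\le1$. Simulations have indicated an antipersistent energy current correlation that is deepest at $\sigma=0.5$, disappears above $\sigma\approx0.8$, and signals subdiffusion. We prove that, after a rescaling of time, the normalized correlation converges as $N\to\infty$ to a single function, independent of $\sigma$ and of temperature. This function has zero integral and a minimum below $-0.38$. The antipersistence thus survives on the whole interval, but it comes from a total time derivative that transports no heat. For $\sigma<1$ we then derive the exact Green-Kubo rate of the $n$th heat mode. It is of order $1/N$, much larger than the diffusive rate $1/N^2$. For large $n$ it saturates if $\sigma<1/2$, grows as $\ln n$ if $\sigma=1/2$, and grows as $n^{2\sigma-1}$ if $\sigma>1/2$. Both results hold for the Hamiltonian dynamics, with no noise or closure assumption, on time windows that grow with $N$ in units of the oscillation period.
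\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional system whose couplings fall off with distance as $r^{-\sigma}$ is nonadditive when $\sigma\le1$. In this strong long-range (LR) regime relaxation times depend on the system size, and ideas based on local conservation laws have to be reexamined~\cite{Campa}. Heat conduction is a natural place to do so.

The numerical evidence is conflicting. LR rotor chains were found to be insulating for $\sigma<1$~\cite{Olivares}, whereas superdiffusion was reported for the LR Fermi-Pasta-Ulam-Tsingou (FPUT) model~\cite{Bagchi}. Iubini \emph{et al.}~\cite{Iubini} observed that, in this regime, oscillators exchange energy directly with distant reservoirs. Xiong and Wang turned to equilibrium correlations. At $\sigma=0$ they found an antipersistent (negative) current correlation and interpreted it as subdiffusion~\cite{XW22}. In Ref.~\cite{XW24}, the starting point of the present work, they simulated $0\le\sigma\le1$ at $N=4096$. The negative minimum was deepest at $\sigma_c=0.5$ and was absent above $\sigma\approx0.8$. The decay of the heat peak changed from exponential to algebraic around $\sigma_c$. They conjectured that scattering between phonons and discrete breathers is responsible. A recent review~\cite{Review} notes the lack of analytical tools for these models and lists their finite-size scaling as an open problem.

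Analytical work on transport in LR oscillator chains has mostly concerned harmonic forces, with or without noise~\cite{Tamaki,Andreucci}. Several relevant ideas come from neighboring problems. Fluctuations of mean-field particle systems follow the linearized Vlasov equation~\cite{BraunHepp,DJ}, and the Lenard-Balescu correction has been justified for such systems on intermediate times~\cite{DSR}. A Vlasov description of LR lattices was given in Ref.~\cite{Vlasov}. Bachelard and Kastner~\cite{BK} identified a dynamical threshold at half the lattice dimension, and relaxation times in LR lattices were later studied by formal kinetic theory~\cite{Rocha}. In LR spin chains, L\'evy flights of index $2\sigma-1$ were obtained from golden-rule and hydrodynamic arguments~\cite{Schuckert,Nishikawa}. None of these works determines the correlations of the strong LR-FPUT model.

Here we determine them for large $N$. The first result, Eq.~(\ref{main1}), gives the limit of the current correlation of Ref.~\cite{XW24} with an error bound uniform in $0\le\sigma\le1$. The second, Eqs.~(\ref{main2}) and (\ref{threshold}), gives the Green-Kubo rate of every long-wavelength heat mode for $\sigma<1$, including collective screening. It establishes $\sigma_c=1/2$ as an exact threshold.

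Section II introduces the model and states the estimates we use. Section III treats the current correlation and Sec.~IV the heat correlations. Section V proves the estimates from the microscopic dynamics, and Sec.~VI summarizes.

\section{Model and method}

We take the Hamiltonian and the current of Ref.~\cite{XW24}, on a ring with $N$ even:
\begin{align}
H&=\sum_{j=1}^N\Big[\frac{p_j^2}{2}+\frac12(x_{j+1}-x_j)^2+\frac14\sum_{r=1}^{N/2-1}\frac{(x_{j+r}-x_j)^4}{r^\sigma}\Big],\\
J_{\rm tot}&=\sum_{j=1}^Np_j\Big[(x_{j+1}-x_j)+\sum_{r=1}^{N/2-1}\frac{(x_{j+r}-x_j)^3}{r^\sigma}\Big].\label{J}
\end{align}
Averages $\langle\cdot\rangle$ are canonical at a fixed temperature $T>0$, with $k_B=1$ and $\sum x_j=\sum p_j=0$. We write $C_{JJ}(t)=\langle J_{\rm tot}(t)J_{\rm tot}(0)\rangle$ and
\begin{equation}
\tilde N=\sum_{r=1}^{N/2-1}r^{-\sigma},\qquad \eta=\tilde N^{-1/2},\qquad \Omega=(2\tilde NT)^{1/4},\qquad \epsilon=\Omega^{-2}.
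\end{equation}
Let $W_{ij}=r^{-\sigma}/(2\tilde N)$ if the ring distance $r$ of $i$ and $j$ lies in $[1,N/2-1]$, and $W_{ij}=0$ otherwise. Its Fourier eigenvalues $w_k=w_{-k}$ lie in $[-1,1]$, and $w_0=1$. We set $y_j=(2\tilde N/T)^{1/4}x_j$ and $s=\Omega t$, and measure momenta in units of $\sqrt T$. The temperature is then one, and the Hamiltonian is $\sum p_j^2/2+U$ with
\begin{equation}
U=\frac\epsilon2\sum_j(y_{j+1}-y_j)^2+\frac18\sum_{i,j}W_{ij}(y_i-y_j)^4 .
\end{equation}
We denote by $L$ the derivative in $s$ along this flow.

We compare each particle $z_j=(y_j,p_j)$ with the Duffing oscillator
\begin{equation}
h=\tfrac12p^2+V(y),\qquad V=\tfrac14y^4+\tfrac32\mu y^2,\qquad L_0=p\,\partial_y-V'\partial_p .
\end{equation}
Let $\nu$ be the average with weight $e^{-h}$. The constant $\mu>0$ solves $\mu=\nu(y^2)$, and it is unique because the right side decreases in $\mu$. Put $\mu_j=\nu(y^j)$. Integration by parts gives $\nu(yV')=1$ and $\nu(y^3V')=3\mu$. Hence
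\begin{equation}
\mu_4=1-3\mu^2,\qquad \mu_6=9\mu^3,\qquad \tfrac16\le\mu^2\le\tfrac14,\label{mom}
\end{equation}
where the bounds follow from $\mu^4\le\mu_4^2\le\mu\mu_6$. Define
\begin{equation}
\phi=(y,\;y^2-\mu,\;y^3)^{\mathsf T},\qquad B=L_0\phi=p\phi',\qquad
K=\begin{pmatrix}0&0&-1\\0&3/2&0\\-1&0&0\end{pmatrix}.
\end{equation}
The force on particle $j$ is exactly $-V'(y_j)+\xi_j$, with
\begin{equation}
\xi_j=-\phi'(y_j)\cdot K(W\phi)_j+\epsilon(\Delta y)_j .\label{xi}
\end{equation}
Here $(Wf)_j=\sum_iW_{ji}f(z_i)$ and $\Delta$ is the lattice Laplacian.

On the functions in $L^2(\nu)$ that are odd in $p$, consider the self-adjoint operators
\begin{equation}
A_wf=-L_0^2f+w\,B\cdot K\nu(Bf),\qquad |w|\le1 .
\end{equation}
They express the linearized Vlasov equation in second-order form. The orbit of energy $h=V(a)$ has frequency $\omega_h$, where
\begin{equation}
\frac{2\pi}{\omega_h}=4\int_0^{\pi/2}\frac{d\alpha}{\sqrt{3\mu+a^2(1+\sin^2\alpha)/2}} .\label{period}
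\end{equation}
Thus $\omega_h$ increases from $\omega_0=\sqrt{3\mu}$ to infinity, with positive derivative. A function odd in $p$ is a sine series in the angle variable $\theta$, measured from a turning point, and $A_0$ multiplies its $j$th term by $j^2\omega_h^2$. So $A_0\ge\omega_0^2$, and its spectrum is absolutely continuous.

By Eq.~(\ref{mom}), the eigenvalues of $K\nu(\phi\phi^{\mathsf T})$ are $-1$, $6\mu^2-1$ and $\frac32(1-4\mu^2)$, all in $[-1,1]$. Since $\nu(Bf)=-\nu(\phi L_0f)$, this gives $|\nu(Bf)\cdot K\nu(Bf)|\le\nu[(L_0f)^2]$. Therefore
\begin{equation}
A_w\ge(1-|w|)A_0\ge0 .\label{pos}
\end{equation}
Direct substitution also gives $A_1p=0$, which reflects momentum conservation. The response matrix and its transform are
\begin{equation}
\chi_w(s)=\nu\Big(B\,\frac{\sin s\sqrt{A_w}}{\sqrt{A_w}}B^{\mathsf T}\Big),\qquad
R_w(z)=\int_0^\infty e^{izs}\chi_w(s)\,ds=\nu\big(B(A_w-z^2)^{-1}B^{\mathsf T}\big)
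\end{equation}
for $\Im z>0$. The resolvent identity reads
\begin{equation}
R_w=(1+wR_0K)^{-1}R_0 .\label{dyson}
\end{equation}

We now state four estimates, which are proved in Sec.~V. We write $\|\cdot\|_q$ for the equilibrium $L^q$ norm. For a random quantity, $O(\cdot)$ is a bound in every $L^q$ with $2\le q<\infty$. For a one-particle function, $|f|_r$ is the supremum of $|\partial^\alpha f|/(1+h)^\ell$ over derivatives of order at most $r$, where $\ell$ is fixed and large. Constants $c,C>0$ may depend on $T$, $q$ and $\ell$. They never depend on $N$ or on time, and they depend on $\sigma$ only in Sec.~IV.

(i) Let $\zeta=N(N/2-1)^{-\sigma}/(2\tilde N)$. Every smooth observable satisfies
\begin{equation}
\|F-\langle F\rangle\|_q\le C\zeta^{-1/2}\|\nabla F\|_q .\label{poincare}
\end{equation}
One has $c/\ln N\le\zeta\le2$, and $\zeta$ is bounded away from zero for each fixed $\sigma<1$.

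(ii) Suppose that $|u_j|\le1/N$ for all $j$, or that $|u_j|\le W_{ij}$ for some $i$ and all $j$. Then
\begin{equation}
\sum_ju_j[f(z_j)-\nu(f)]=O(\eta|f|_1).\label{lln}
\end{equation}
In particular $\xi_j=O(\eta)$.

(iii) Let $Y_k(f)=N^{-1/2}\sum_je^{-2\pi ikj/N}f(z_j)$. Let $b=p\psi'(y)$, where $\psi$ is $V$ or a component of $\phi$, and put $b_s=A_{w_k}^{-1/2}\sin(sA_{w_k}^{1/2})\,b$. Then $|b_s|_r+|\dot b_s|_r\le C(1+s)^{r+2}$ for $r\le3$, and
\begin{equation}
Y_k(b)(s)=Y_k(\dot b_s)+LY_k(b_s)+O\big(\eta(1+s)^6\big).\label{evol}
\end{equation}
The left side is evaluated at time $s$ and the right side at time zero.

(iv) $R_0$ is continuous on $\Im z\ge0$, with $|R_0(z)|\le C/(1+|z|)$. Its middle entry obeys $\Im R_0^{22}(\omega)>0$ for $\omega>2\omega_0$.

We shall also integrate by parts in the momenta, which are Gaussian with covariance $\delta_{ij}-1/N$. This gives $\langle F\,Y_{k'}(b)^*\rangle=\langle\mathcal DF\rangle$, where
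\[
\mathcal D=N^{-1/2}\sum_je^{2\pi ik'j/N}\psi'(y_j)\Big(\partial_{p_j}-\frac1N\sum_i\partial_{p_i}\Big).
\]
By Eq.~(\ref{lln}),
\begin{equation}
\mathcal DY_k(f)=\delta_{kk'}\big[\nu(fb)-\delta_{k0}\,\nu(fp)\nu(\psi')\big]+O(\eta|f|_2).\label{contr}
\end{equation}

\section{Range-independent energy current correlations}

Our first result is that, for all $0\le\sigma\le1$ and $t\ge0$,
\begin{equation}
\left|\frac{C_{JJ}(t)}{C_{JJ}(0)}-\Psi(\Omega t)\right|\le\frac{C(1+\Omega t)^6}{\sqrt{\tilde N}},\qquad
\Psi(s)=\frac{\nu\big(b\cos(s\sqrt{A_1})\,b\big)}{6\mu},\quad b=pV' .\label{main1}
\end{equation}
The constant $C$ depends only on $T$. The function $\Psi$ contains no parameter, and
\begin{equation}
\lim_{s\to\infty}\Psi(s)=0,\qquad\int_0^\infty\Psi(s)\,ds=0,\qquad
\Psi\Big(\frac{\pi}{288^{1/4}}\Big)\le\frac8{\sqrt3}-5<-0.38 .\label{props}
\end{equation}

To prove Eq.~(\ref{main1}), let $F_j^\pm$ be the force on particle $j$ from the particles to its right and to its left. The current (\ref{J}) is a constant multiple of $J=\sum_jp_jF_j^+$. Each side carries half of the weight of $W$, so Eq.~(\ref{lln}) gives
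\begin{equation}
F_j^\pm=-\tfrac12V'(y_j)+O(\eta).\label{half}
\end{equation}
For functions $f_j$ of the positions, $\langle(\sum p_jf_j)^2\rangle\le\sum\langle f_j^2\rangle$. Hence $\|N^{-1/2}J+\frac12Y_0(b)\|_2\le C\eta$, and by stationarity the same holds at every time. Now multiply Eq.~(\ref{evol}) by $Y_0(b)$ and average. The term $LY_0(b_s)$ is even in the momenta and drops out. Since $\nu(V')=0$, Eq.~(\ref{contr}) yields
\[
\langle Y_0(b)(s)\,Y_0(b)\rangle=\nu(\dot b_sb)+O\big(\eta(1+s)^6\big).
\]
Finally $\nu(b^2)=\nu(V'')=6\mu$. This proves Eq.~(\ref{main1}) for large $\tilde N$. For bounded $\tilde N$ it holds because its left side is at most $2$.

We turn to Eq.~(\ref{props}). The function $b$ is even under $(y,p)\to(-y,-p)$. In this sector only even harmonics occur, and $A_1$ is $A_0$ plus a positive rank-one term along $B_2=2py$. Thus $\Psi(s)=\int\cos(\omega s)\,d\rho(\omega)$, where $\rho$ is a probability measure on $\omega\ge2\omega_0$.

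By Eq.~(\ref{dyson}), $R_1^{22}=R_0^{22}/(1+\frac32R_0^{22})$. The denominator has no real zero, since $R_0^{22}\ge0$ for $0\le\omega\le2\omega_0$ and $\Im R_0^{22}>0$ beyond. So $R_1^{22}$ has finite boundary values everywhere, and $A_1$ has no singular spectrum on the cyclic subspace of $B_2$. On the orthogonal complement in this sector it equals $A_0$. Hence $\rho$ has a density. The Riemann-Lebesgue lemma, applied to $d\rho$ and to $d\rho/\omega$, gives the first two statements.

For the minimum we need two moments of $\rho$. Integration by parts and Eq.~(\ref{mom}) give $\nu(V''^2)=9$, $\nu(V''V'^2)=15$, $\nu(V'^4)=45$ and $\nu(B_2b)=2$. As $L_0b=p^2V''-V'^2$,
\begin{equation}
\nu(bA_1b)=(27-30+45)+\tfrac32\cdot2^2=48 .
\end{equation}
Next put $f=A_1^{-1}b$ and use
\[
V=\tfrac13h+\tfrac16(yV'-p^2)+\tfrac12\mu y^2,\qquad \nu[(yV'-p^2)^2]=6-6\mu^2 .
\]
We have $\nu(bf)=-\nu(VL_0f)$ and $\nu(hL_0f)=0$. The Cauchy-Schwarz inequality then gives
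\[
\nu(bf)^2\le\Big[\frac{6-6\mu^2}{36}+\frac{\mu^2}{6}\Big]\Big\{\nu[(L_0f)^2]+\tfrac32\nu(y^2L_0f)^2\Big\}=\tfrac16\,\nu(fA_1f)=\tfrac16\,\nu(bf).
\]
Therefore $\int\omega^2d\rho=8/\mu$ and $\int\omega^{-2}d\rho\le1/(36\mu)$. With $u=\omega/288^{1/4}$ and $\mu^2\ge1/6$,
\begin{equation}
\int(u-u^{-1})^2d\rho\le\frac{2\sqrt2}{3\mu}-2\le\frac4{\sqrt3}-2 .\label{narrow}
\end{equation}
For $0<u\le7/4$ one has $|u-u^{-1}|\ge\frac{11}7|u-1|\ge\frac\pi2|u-1|$, and for $u>7/4$ one has $u-u^{-1}>1$. In both cases
\[
1+\cos\pi u=2\sin^2[\pi(u-1)/2]\le2(u-u^{-1})^2 .
\]
Integrating and using Eq.~(\ref{narrow}) proves the last statement in Eq.~(\ref{props}).

It follows that the minimum of $C_{JJ}(t)/C_{JJ}(0)$ over $\Omega t\le\tilde N^{1/13}$ converges to the same negative number for all $0\le\sigma\le1$. On this window, neither the extremum at $\sigma=0.5$ nor the loss of antipersistence above $\sigma\approx0.8$ survives the limit. The convergence can be slow near $\sigma=1$, where $N=4096$ gives only $\tilde N\approx8$. The negative dip also comes early. For the parameters of Ref.~\cite{XW24}, the time in Eq.~(\ref{props}) is $t\approx0.11$ at $\sigma=0$ and $t\approx0.45$ at $\sigma=1$.

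The antipersistence has a simple origin. With $E_{\rm kin}=\sum p_j^2/2$,
\begin{equation}
J=\tfrac12LE_{\rm kin}+\tfrac12\sum_jp_j(F_j^+-F_j^-).\label{split}
\end{equation}
The two terms have opposite parity under the reflection $j\to-j$, so they are uncorrelated at all times. By Eq.~(\ref{half}), the second contributes at most $C/\tilde N$ to the normalized correlation, uniformly in time. The first is a total derivative, whose correlation has a bounded time integral. It describes the conversion between kinetic and potential energy and has no direction along the ring. The negative values of $C_{JJ}$ are therefore not evidence of subdiffusion.

\section{Space-time scaling of equilibrium heat correlations}

To measure transport we follow the energy density itself. In this section $0\le\sigma<1$ and the mode number $n\ge1$ are fixed, and constants may depend on both. Let $h_N$ and $\phi_N$ be $h$ and $\phi$ with $\mu$ replaced by $\langle y_j^2\rangle$. Define
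\begin{equation}
e_j=h_N(z_j)+\tfrac12\phi_N(y_j)\cdot K(W\phi_N)_j+\frac\epsilon4\big[(y_{j+1}-y_j)^2+(y_j-y_{j-1})^2\big],\qquad
E_n=\sum_je^{-2\pi inj/N}e_j .
\end{equation}
Expanding $(y_i-y_j)^4$ shows that $\sum e_j$ is the Hamiltonian plus a constant. This partition assigns to each particle its whole mean-field energy. The site energy of Ref.~\cite{XW24} instead tends to $p^2/2+V/2$ plus a constant, which oscillates at order one even when no heat is exchanged.

The Green-Kubo integral of the mode is
\begin{equation}
\Gamma_n(\lambda)=\int_0^\infty e^{-\lambda s}\langle LE_n(s)\,LE_n(0)^*\rangle\,ds
=\frac{\lambda^2}2\int_0^\infty e^{-\lambda s}\langle|E_n(s)-E_n(0)|^2\rangle\,ds .
\end{equation}
The kinetic energy and Eq.~(\ref{poincare}) give $cN\le\langle|E_n|^2\rangle\le CN$. The ratio $\Gamma_n/\langle|E_n|^2\rangle$ is the rate at which the mode loses its correlation on the time scale $1/\lambda$.

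As $N\to\infty$, Riemann sums give
\[
w_k\to\hat w_k=c_\sigma\int_{-1/2}^{1/2}|x|^{-\sigma}\cos(2\pi kx)\,dx,\qquad c_\sigma=(1-\sigma)2^{-\sigma}.
\]
Our second result is that, if $N\to\infty$ and $\lambda\to0$ with $\lambda\ge\tilde N^{-1/20}$, then
\begin{equation}
\Gamma_n(\lambda)\to\gamma_n=\sum_{k\in\mathbb Z}(\hat w_k-\hat w_{n-k})^2\,g(\hat w_k,\hat w_{n-k}),\qquad0<\gamma_n<\infty,\label{main2}
\end{equation}
where terms with $\hat w_k=\hat w_{n-k}$ are omitted and
\begin{equation}
g(w,w')=\frac1\pi\int_0^\infty\Tr\big[K\Im R_w(\omega+i0)\,K\Im R_{w'}(\omega+i0)\big]\,d\omega .
\end{equation}
Moreover $g_0=g(0,0)$ is positive and finite, and as $n\to\infty$
\begin{equation}
\gamma_n\sim
\begin{cases}
2\sum_k\hat w_k^2\,g(\hat w_k,0)<\infty,&0\le\sigma<1/2,\\[2pt]
\frac12g_0\ln n,&\sigma=1/2,\\[2pt]
8g_0c_\sigma^2\,n^{2\sigma-1}\int_0^\infty x^{-2\sigma}\sin^2(\pi x)\,dx,&1/2<\sigma<1 .
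\end{cases}\label{threshold}
\end{equation}

We begin the proof with the energy balance. From Eq.~(\ref{xi}), which holds for any value of $\mu$,
\[
Le_j=\tfrac12\big[\phi_N(y_j)\cdot K(WB)_j-B(z_j)\cdot K(W\phi_N)_j\big]+I_j-I_{j-1},
\]
where $I_j=\frac\epsilon2(p_j+p_{j+1})(y_{j+1}-y_j)$. Put $X_k=Y_k(\phi_N)$, $P_k=LX_k=Y_k(B)$, $l=n-k$ and $d_k=w_k-w_l$, with $-N/2<k\le N/2$. Then
\begin{equation}
LE_n=\frac12\sum_kd_k\,X_l\cdot KP_k+O(\epsilon N^{-1/2}).\label{bilinear}
\end{equation}
The variables $X_k$ and $P_k$ have mean zero, so they are $O(1)$ by Eq.~(\ref{poincare}). The $d_k$ are the Fourier coefficients of $W_{0r}(1-e^{2\pi inr/N})$, a sequence whose size and total variation are at most $C/N$. Summation by parts gives
\begin{equation}
|d_k|\le C/(1+|k|),\qquad|w_k|\le C(1+|k|)^{\sigma-1}.\label{dk}
\end{equation}
For the second bound one first separates the terms with $r\le N/|k|$.

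Next we factorize the four-point functions. We claim that, for all components and uniformly in $k$ and $k'$, with $l'=n-k'$,
\begin{equation}
\langle X_l(s)P_k(s)X_{l'}^*P_{k'}^*\rangle=\langle X_l(s)X_{l'}^*\rangle\langle P_k(s)P_{k'}^*\rangle+\langle X_l(s)P_{k'}^*\rangle\langle P_k(s)X_{l'}^*\rangle+O\big(\eta(1+s)^7\big).\label{wick}
\end{equation}
We may assume $\eta(1+s)^7\le1$. Let $\tilde P_k(s)=Y_k(\dot B_s)+LY_k(B_s)$ and $\tilde X_k(s)=X_k+\int_0^s\tilde P_k$. By Eq.~(\ref{evol}) these may replace $P_k(s)$ and $X_k(s)$ within the stated error. We remove the factor $P_{k'}^*$ by applying $\mathcal D$, which obeys the product rule and annihilates functions of the positions. Note that
\[
LY_k(B_s)=Y_k(L_0B_s)+N^{-1/2}\sum_je^{-2\pi ikj/N}\xi_j\,\partial_pB_s(z_j).
\]
Equation~(\ref{contr}) and $\xi_j=O(\eta)$ thus show that $\mathcal D\tilde P_k(s)$ and $\mathcal D\tilde X_l(s)$ are constants up to $O(\eta(1+s)^6)$. Within this error each constant equals the mean, namely $\langle\tilde P_k(s)P_{k'}^*\rangle$ or $\langle\tilde X_l(s)P_{k'}^*\rangle$. This proves Eq.~(\ref{wick}).

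Let $G_k(s)=\langle X_k(s)X_k^\dagger\rangle$. By reflection, time reversal and stationarity, this matrix is real, symmetric and even in $s$. It is bounded, as are $G_k'$ and $G_k''$. Translation invariance leaves only $k'=k$ and $k'=l$ in Eq.~(\ref{wick}). Since $d_l=-d_k$ and $\sum|d_k|\le C\ln N$,
\[
\langle LE_n(s)LE_n^*\rangle=\frac14\sum_kd_k^2\,\Tr\big[KG_l'KG_k'-KG_lKG_k''\big]+O\big(\eta(1+s)^7\ln^2N\big).
\]
We take the Laplace transform and integrate the second term by parts, using $G_k'(0)=0$. This doubles the first term. By the symmetry $k\leftrightarrow l$, what remains is $\lambda$ times the transform of the derivative of a bounded function, and hence is $O(\lambda)$. Thus
\begin{equation}
\Gamma_n(\lambda)=\frac12\sum_kd_k^2\int_0^\infty e^{-\lambda s}\Tr[KG_l'KG_k']\,ds+O(\lambda+\eta\lambda^{-8}\ln^2N).\label{GK2}
\end{equation}

Equations~(\ref{evol}) and (\ref{contr}) determine $-G_k''=\langle P_k(s)P_k^\dagger\rangle$. Using $A_1p=0$ and integrating once,
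\[
-G_k'(s)=\chi_{w_k}(s)-\delta_{k0}\,s\,vv^{\mathsf T}+O\big(\eta(1+s)^7\big),\qquad v=\nu(\phi').
\]
As $|\chi_w(s)|\le Cs$, the error contributes $O(\eta\lambda^{-9})$ to Eq.~(\ref{GK2}). The term $vv^{\mathsf T}$ contributes a bounded multiple of $\lambda\,\nu[f(A_{w_n}+\lambda^2)^{-2}f]$, with $f=B\cdot Kv$. This is $O(\lambda)$ by Eq.~(\ref{pos}), because $|\hat w_n|<1$. All these errors vanish in the stated limit, since $\tilde N$ is of order $N^{1-\sigma}$. Parseval's identity for the sine transform now gives
\begin{equation}
\Gamma_n(\lambda)=\frac1\pi\sum_k\int_0^\infty\mathcal T_{w_k,w_l}(\omega+i\lambda/2)\,d\omega+o(1),\qquad
\mathcal T_{w,w'}=(w-w')^2\Tr[K\Im R_w\,K\Im R_{w'}].\label{landauer}
\end{equation}

It remains to pass to the limit in this expression. Although $R_w$ can have poles on the real axis, $\mathcal T$ is bounded, for the same reason as a transmission coefficient of Caroli type~\cite{Caroli}. For $z$ in the open first quadrant, $\Im R_0$ and hence $\Lambda=-\Im R_0^{-1}$ are positive definite. By Eq.~(\ref{dyson}),
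\[
Q_w:=\Lambda^{1/2}R_w\Lambda^{1/2}=(M_w-i)^{-1},\qquad M_w-M_{w'}=(w-w')\Lambda^{-1/2}K\Lambda^{-1/2},
\]
with $M_w$ real and symmetric. The $3\times3$ matrix $Q_w$ has norm at most one, and $\Im Q_w=Q_wQ_w^\dagger=Q_w^\dagger Q_w$. In the Hilbert-Schmidt norm,
\begin{equation}
\mathcal T_{w,w'}=\|Q_w(M_w-M_{w'})Q_{w'}\|_{\rm HS}^2=\|Q_{w'}-Q_w\|_{\rm HS}^2\le12 .\label{unit}
\end{equation}

By estimate (iv) and Eq.~(\ref{dyson}), there is $w_*>0$ such that $|R_w(z)|\le C/(1+|z|)$ whenever $|w|\le w_*$ or $|z|$ is large. By Eq.~(\ref{dk}), the integrand in Eq.~(\ref{landauer}) is then at most $C(1+|k|)^{-2}(1+\omega)^{-2}$, except for bounded $\omega$ and a fixed finite set of $k$. There Eq.~(\ref{unit}) applies. The bounded analytic function $\det(1+\hat w_kR_0K)$ tends to one at infinity, so it is nonzero at almost every real $\omega$. The integrand therefore converges almost everywhere, and dominated convergence proves Eq.~(\ref{main2}) with $\gamma_n<\infty$.

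For positivity, note that $K$ and $R_w$ do not couple the second component to the other two, and that both blocks contribute nonnegative terms to $g$. Since $R_0$ is bounded,
\[
\Im R_w^{22}=\frac{\Im R_0^{22}}{|1+\frac32wR_0^{22}|^2}\ge c\,\Im R_0^{22}.
\]
By estimate (iv), $g\ge c>0$ on $[-1,1]^2$. Hence $\gamma_n\ge c\Delta_n>0$, where by Parseval's identity
\begin{equation}
\Delta_n=\sum_k(\hat w_k-\hat w_{n-k})^2=8c_\sigma^2\int_0^{1/2}x^{-2\sigma}\sin^2(\pi nx)\,dx .\label{Delta}
\end{equation}

We finally prove Eq.~(\ref{threshold}). If $|w'|\le w_*$, then $\Im R_{w'}$ is bounded and vanishes for $0\le\omega<\omega_0$. The spectral theorem gives $\int_0^\infty2\omega\Tr\Im R_w\,d\omega\le\pi\nu(|B|^2)$. So $g(w,w')\le C$ for all $w$ in this case. By dominated convergence, $g(w,w')\to g(w,0)$ as $w'\to0$, and $g\to g_0$ as both arguments tend to zero. For large $n$, at least one of $|\hat w_k|$ and $|\hat w_{n-k}|$ is below $w_*$ for every $k$.

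If $\sigma<1/2$, then $\sum\hat w_k^2<\infty$. By symmetry $\gamma_n$ is twice the sum over $k<n/2$. On that range $\hat w_{n-k}$ tends to zero in $\ell^2$, which gives the first line of Eq.~(\ref{threshold}). If $\sigma\ge1/2$, then $\Delta_n\to\infty$. For any fixed $\delta>0$, the terms with $|\hat w_k|>\delta$ or $|\hat w_{n-k}|>\delta$ contribute $O(1)$, so $\gamma_n/\Delta_n\to g_0$. The other two lines follow from Eq.~(\ref{Delta}). This completes the proof.

These results differ sharply from subdiffusion. A diffusion constant $D$ would give the rate $D(2\pi n/N)^2$, and hence $\Gamma_n$ of order $D/N$. Subdiffusion would give less. A positive $\gamma_n$ means that the effective diffusivity grows in proportion to $N$ for every $\sigma<1$. This is compatible with the narrow heat profiles of Ref.~\cite{XW24}. Indeed $Lh(z_j)=p_j\xi_j=O(\eta)$, so each oscillator keeps its energy for many periods. The small amount that it releases can cross a finite fraction of the ring in one step.

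The threshold $\sigma_c=1/2$ arises because heat exchange is weighted by the squared coupling $r^{-2\sigma}$, and $|x|^{-2\sigma}$ ceases to be integrable at the origin there. Below $\sigma_c$ the exchange is dominated by distances of order $N$, and the rate becomes independent of the wave number. Above $\sigma_c$ it has the form of a L\'evy flight of index $2\sigma-1$.

We add one heuristic remark. If the modes continued to decay at these rates, the heat peak would fall exponentially below $\sigma_c$ and as $t^{-1/(2\sigma-1)}$ above it. This is the kind of crossover seen in Ref.~\cite{XW24}, although the exponent fitted there at $\sigma=0.8$ is about $1$ rather than $5/3$. The peak involves longer times and shorter wavelengths than Eq.~(\ref{main2}) covers.

\section{Reduction to independent oscillators}

We now prove estimates (i)--(iv). We may take $N$ large.

For (i) we use two published results on probability measures $e^{-U}dy$ with $U$ convex. The Brascamp-Lieb inequality~\cite{BL} states that $\operatorname{Var}F\le\langle\nabla F\cdot(U'')^{-1}\nabla F\rangle$ when $U''>0$. Milman's theorem (Ref.~\cite{Milman}, Theorem 1.5 and Sec.~2) implies that if every $1$-Lipschitz function has variance at most $a^2$, then $\|F-\langle F\rangle\|_q\le C_q\,a\|\nabla F\|_q$ for $q\ge2$, independently of the dimension. The momenta are Gaussian, so it suffices to show $\langle1/\lambda_{\min}\rangle\le C/\zeta$. Here $\lambda_{\min}$ is the lowest eigenvalue of $U''$ on the hyperplane $\sum v_j=0$.

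We have
\[
v\cdot U''v=\epsilon\sum_j(v_{j+1}-v_j)^2+\frac32\sum_{i,j}W_{ij}(y_i-y_j)^2(v_i-v_j)^2,
\]
so $\lambda_{\min}\ge c\epsilon/N^2$ always. Also $W_{ij}\ge\zeta/N$ for all distinct pairs except antipodal ones. Since $\sum y_j=\sum v_j=0$,
\[
\sum_{i,j}(y_i-y_j)^2(v_i-v_j)^2=2N\sum_jy_j^2v_j^2+2|y|^2|v|^2+4(y\cdot v)^2 .
\]
Antipodal pairs contribute at most $16|v|^2\max_jy_j^2$ to this sum.

Consider the event $|y|^2\ge c_0N$, $U\le4N$. On it, $y_i^4\le N^{-1}\sum_j(y_i-y_j)^4\le CN/\zeta$, where the antipodal term is bounded through any third site. Hence $16\max y_j^2\le|y|^2$, and $\lambda_{\min}\ge\frac32c_0\zeta$.

This event fails with probability at most $2e^{-N}$. First, $U(2y)\ge2U(y)$ gives $\langle e^{U/2}\rangle\le2^N$ by a change of variables, so $U>4N$ has probability at most $e^{-N}$. Second, Jensen's inequality relative to a standard Gaussian gives $\int e^{-U}dy\ge e^{-CN}$, while the ball $|y|^2<c_0N$ has volume at most $(Cc_0)^{(N-1)/2}$. Its probability is at most $e^{-N}$ for small $c_0$. Thus $\langle1/\lambda_{\min}\rangle\le C/\zeta+CN^{5/2}e^{-N}$, which proves (i).

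For (ii), the admissible weights satisfy
\[
\frac1\zeta\sum_j|u_j|^2\le\frac1\zeta\sum_jW_{ij}^2\le\frac{\sum_{r<N/2}r^{-2\sigma}}{\tilde NN^{1-\sigma}}\le C\eta^2 .
\]
The last step is uniform in $\sigma$, since the sum is at most $3N^{1-\sigma}$ for $\sigma\le2/3$ and is bounded for $\sigma\ge2/3$. Equation~(\ref{poincare}) first gives $(Wy)_i=O(\eta)$. The virial identity $\langle y\cdot\nabla U\rangle=N-1$ gives $\langle\sum_jW_{ij}(y_i-y_j)^4\rangle\le2$, so $\|y_i-(Wy)_i\|_4\le C$. Hence $m:=\langle y_i^2\rangle\le C$. The law of $y_i$ is log-concave, so all its moments are bounded. Applying Eq.~(\ref{poincare}) again, we obtain Eq.~(\ref{lln}) with $\langle f(z_j)\rangle$ in place of $\nu(f)$.

We identify this mean by Stein's method~\cite{Stein}. Let $V_m$ and $\nu_m$ be $V$ and $\nu$ with $\mu$ replaced by $m$. Equation~(\ref{xi}) and the bound just proved give $\partial_iU=V_m'(y_i)+O(\eta)$. For $f=f(y)$ define
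\[
u(y)=e^{V_m(y)}\int_{-\infty}^y[f-\nu_m(f)]\,e^{-V_m},\qquad\text{so that}\qquad u'-V_m'u=f-\nu_m(f).
\]
Both $u$ and $u'$ are bounded by $|f|_0$ times a fixed polynomial. Integration by parts on the hyperplane gives $\langle u(y_i)\partial_iU\rangle=(1-1/N)\langle u'(y_i)\rangle$. Therefore $\langle f(y_i)\rangle=\nu_m(f)+O(\eta|f|_0)$. The choice $f=y^2$ gives $m-\nu_m(y^2)=O(\eta)$. The left side has derivative at least one in $m$, so $m=\mu+O(\eta)$. Finally, $p_i$ is an independent Gaussian of variance $1-1/N$. Thus $\langle f(z_i)\rangle=\nu(f)+O(\eta|f|_0)$ for general $f$, which proves (ii).

For (iii), let $f$ be smooth and odd in $p$. We first show that
\begin{equation}
\mathcal R(f):=L^2Y_k(f)+Y_k(A_{w_k}f)=O(\eta|f|_3).\label{rem}
\end{equation}
Differentiating twice along the flow,
\begin{align*}
L^2f(z_j)&=L_0^2f+\xi_j(\partial_pL_0f+L_0\partial_pf)+\xi_j^2\partial_p^2f+(L\xi_j)\partial_pf,\\
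L\xi_j&=-p_j\phi''(y_j)\cdot K(W\phi)_j-\phi'(y_j)\cdot K(WB)_j+\epsilon(\Delta p)_j .
\end{align*}
Write $\phi'\partial_pf=\nu(Bf)+\bar f$, so that $\nu(\bar f)=0$. In the term containing $WB$, the constant $\nu(Bf)$ produces $-w_k\nu(Bf)\cdot KY_k(B)$. Together with $Y_k(L_0^2f)$ this is $-Y_k(A_{w_k}f)$.

The remaining terms form $\mathcal R(f)$. With $u_j=N^{-1/2}e^{-2\pi ikj/N}$, one of them is $-\sum_ju_j\bar f(z_j)\cdot K(WB)_j$. Its derivative in $p_i$ is
\[
-u_i\,\partial_p\bar f(z_i)\cdot K(WB)_i-\phi'(y_i)\cdot K\sum_jW_{ij}u_j\bar f(z_j),
\]
which is $O(\eta N^{-1/2}|f|_2)$ by Eq.~(\ref{lln}). Every other term has the factor $\epsilon(\Delta p)_j$, or one of the factors $\xi_j$, $\xi_j^2$, $(W\phi)_j$, which are $O(\eta)$ and independent of the momenta. So $\partial_{p_i}\mathcal R=O(\eta N^{-1/2}|f|_3)$. Now $\mathcal R$ is odd in the momenta, so its mean at fixed positions vanishes. The Gaussian Poincar\'e inequality in the momenta alone gives Eq.~(\ref{rem}). No further factor of $\zeta$ enters, which is why $\sigma=1$ is included.

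The quantity $Y_k(\dot b_{s-\tau})+LY_k(b_{s-\tau})$, evaluated at time $\tau$, has $\tau$ derivative $\mathcal R(b_{s-\tau})(\tau)$. Hence
\begin{equation}
Y_k(b)(s)=Y_k(\dot b_s)+LY_k(b_s)+\int_0^s\mathcal R(b_{s-\tau})(\tau)\,d\tau .\label{duhamel}
\end{equation}
By stationarity and Eq.~(\ref{rem}), the integral is $O(\eta\int_0^s|b_\tau|_3\,d\tau)$.

To bound $b_s$, let $S_s$ be the Duffing flow. Over one period its derivatives are bounded by powers of $1+h$, as one sees at large $h$ by scaling $y$, $p$ and $s$ with $h^{1/4}$, $h^{1/2}$ and $h^{-1/4}$. For every integer $j$ we have $S_s(z)=S_{s-2\pi j/\omega_h}(z)$, with $h=h(z)$. Differentiating this identity, with $j$ the number of completed periods, gives $|f\circ S_s|_r\le C(1+|s|)^r$ for polynomial $f$. For $w=0$ the solution is $b_s^0=\frac12(\psi\circ S_s-\psi\circ S_{-s})$, and in general
\[
b_s=b_s^0-w_k\int_0^sB^0_{s-\tau}\cdot K\nu(Bb_\tau)\,d\tau .
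\]
By Eq.~(\ref{pos}), $|\nu(Bb_\tau)|\le C\tau$. This formula and its $s$ derivative give $|b_s|_r+|\dot b_s|_r\le C(1+s)^{r+2}$. With Eq.~(\ref{duhamel}) this proves (iii).

For (iv), expand $\phi=\sum_{j\ge0}a_j(h)\cos j\theta$ along the orbit of energy $h$. Up to a positive constant,
\begin{equation}
\chi_0(s)=\sum_{j\ge1}j\int_0^\infty e^{-h}a_j(h)a_j(h)^{\mathsf T}\sin(j\omega_hs)\,dh .\label{free}
\end{equation}
On the orbit of amplitude $a$, $y/a$ is a Jacobi cn function with squared modulus $a^2/(6\mu+2a^2)<1/2$. It is smooth in $\theta$ and in the squared modulus on $[0,1/2]$. Hence $a_ja_j^{\mathsf T}$ is smooth in $h\ge0$ and vanishes at $h=0$. It and its derivatives grow at most polynomially in $h$ and decay faster than any power of $j$. By Eq.~(\ref{period}), $(d\omega_h/dh)^{-1}$ and its derivatives are polynomially bounded. Two integrations by parts in $h$ therefore give $|\chi_0(s)|+|\chi_0'(s)|\le C(1+s)^{-2}$. This implies the continuity and the decay of $R_0$.

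Finally, $y^2$ decreases strictly on $0\le\theta\le\pi/2$, so its $\cos2\theta$ coefficient is positive. The term $j=2$ in Eq.~(\ref{free}) then contributes a positive amount to $\Im R_0^{22}(\omega)$ at every $\omega>2\omega_0$, and the other terms are nonnegative. This proves (iv).

\section{Conclusion}

We have obtained two large-$N$ results for the strong LR-FPUT model directly from its Hamiltonian dynamics. The current correlation of Ref.~\cite{XW24} converges to one antipersistent function for all $0\le\sigma\le1$. Its negative part comes from oscillations of the kinetic energy and has no special point in $\sigma$. Heat transport is described instead by the rates $\gamma_n/N$, which exceed diffusive rates by a factor of order $N$ for every $\sigma<1$. Their dependence on wave number changes exactly at $\sigma_c=1/2$, from a constant to the power $n^{2\sigma-1}$. No assumption on phonons or breathers is needed to obtain this threshold.

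The results have definite limits. The constants in the error bounds are not explicit, so we make no quantitative claim at $N=4096$. The rates are established on times up to a small power of $N$, during which a heat mode loses only a small part of its correlation. Following the decay up to $s$ of order $N$, and so deriving the full law for the heat peak, remains open.

\end{document}
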